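\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\knife}{knife}
\setlist[enumerate]{label=(\alph*),itemsep=2pt,topsep=4pt}
\title{\bfseries A Short Proof of the Five-versus-Seven Gap in\\
Connected $\boldsymbol{\varepsilon}$-Envy-Free Cake Cutting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How many Robertson--Webb queries does it take to divide a cake into
intervals with envy at most $\eps$? Mackenzie and Suzuki recently showed that
$O(\log^2(1/\eps))$ queries are enough for five agents with additive
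valuations, and that $\Omega(\eps^{-1/3})$ are needed from seven agents on.

We give short, self-contained proofs of both bounds. For five agents, we
attach two explicit partitions to each position of the last cut and bisect on
that position. Correctness follows from Hall's theorem. The same algorithm
gives the known $O(\log^3(1/\eps))$ bound for monotone Lipschitz valuations.

For seven or more agents, we place the agents at the vertices of a plane
polygon and add up their envy comparisons with the vertices as weights. This
treats all $n\ge7$ at once. With a simpler hidden path, it improves the
deterministic lower bound to $\Omega(\eps^{-1/2})$.
\end{abstract}

\section*{Use of AI tools}
The arguments and the text were produced by an AI system, Claude. They have
not been checked with a proof assistant or by numerical experiments.

\section{Introduction}

Cake cutting asks how to share a resource, modelled as $[0,1]$, among $n$
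agents who value its parts differently. When a share is useful only in one
piece, each agent must receive an interval. There is always such a division
in which nobody prefers another agent's interval~\cite{Stromquist,Woodall}.
From three agents on, however, no finite protocol in the Robertson--Webb (RW)
query model~\cite{RW} is guaranteed to find one~\cite{Stromquist2008}. One
therefore tolerates envy $\eps$ and asks whether the number of queries grows
like a power of $\log(1/\eps)$ or like a power of $1/\eps$.

For additive valuations, Br\^anzei and Nisan~\cite{BN} proved that
$O(n/\eps)$ queries always suffice, that $\Omega(\log(1/\eps))$ are needed
for every fixed $n\ge3$, and that $O(\log(1/\eps))$ suffice for $n=3$.
Hollender and Rubinstein~\cite{HR} proved that $O(\log^2(1/\eps))$ suffice
for $n=4$, and asked about larger populations. Mackenzie and Suzuki~\cite{MS}
settled every case but $n=6$: five agents are easy and seven are hard.
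Independently, Filos-Ratsikas, Hollender, Latifian and Tyrovolas~\cite{FHLT}
found a five-agent algorithm for monotone Lipschitz valuations. This paper
gives a simpler proof of the theorem of Mackenzie and Suzuki.

\subsection{Our Results}

\noindent\textit{Five agents.}
We prove that $O(\log^2(1/\eps))$ RW queries suffice for arbitrary nonatomic
additive valuations (Theorem~\ref{thm:additive}), and that
$O(\log^3(\Lambda/\eps))$ evaluation queries suffice for monotone
$\Lambda$-Lipschitz valuations (Theorem~\ref{thm:monotone}). These are the
bounds of~\cite{MS}; the second is also in~\cite{FHLT}.

\medskip
\noindent\textit{Seven or more agents.}
We prove that deterministic protocols need $\Omega(\eps^{-1/2})$ RW queries,
even for piecewise-constant densities between two positive constants
(Theorem~\ref{thm:lower}). The exponent in~\cite{MS} is $1/3$.

\medskip
With the bounds of~\cite{BN,HR} stated above, this gives the classification
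of~\cite{MS}.

\begin{theorem}[Query complexity]\label{thm:main}
Fix $n$. For additive valuations, the least worst-case number of RW queries
with which a deterministic protocol finds a connected $\eps$-envy-free
allocation is $(\log(1/\eps))^{\Theta(1)}$ when $3\le n\le5$, and
$(1/\eps)^{\Theta(1)}$ when $n\ge7$. For $n=5$, polylogarithmically many
queries also suffice for monotone valuations with a given Lipschitz constant.
\end{theorem}

\noindent\textbf{Organisation.}
Section~\ref{sec:model} gives the definitions. Sections~\ref{sec:five}
and~\ref{sec:seven} prove the upper and lower bounds, and can be read in
either order.

\subsection{Technical overview}

\paragraph{Five agents: two partitions for each last cut.}
Name the pieces $L,P,U,M,R$ from left to right, and fix the last cut $d$. In
one partition, three knives move rightwards and cut off $L$, $P$ and $U$,
each stopping when a second agent is interested; $M$ is what is left. The
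other partition is built in the same way leftwards from $d$, and leaves $L$.
At $d=1$, two agents compete for the leftover piece in both partitions. At
$d=0$ nobody wants it. We show that wherever this competition only just
fails, one of the two partitions is nearly envy-free.

No winding number is involved, and no root has to be found exactly. To handle
arbitrary additive valuations, we change coordinates using a nested grid of
quantiles, at a constant cost per query.

\paragraph{Seven agents: a polygon of envy comparisons.}
The agents are the vertices of a closed polygon and the pieces are its edges.
Bonuses make each agent nearly indifferent between her two edges. We multiply
her value difference by her position in the plane and sum over the agents.
Each cut contributes a plane curve to this sum. A cut between parallel edges
can be made to contribute nothing. A cut between opposite sides of a convex
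quadrilateral can be made to contribute any sufficiently slow curve. Our
polygon leaves just two curves, so a fair allocation reveals where they meet.
There is no need to solve for the cuts or to pad a seven-agent instance.

\subsection{Scope}
Sections~\ref{sec:five} and~\ref{sec:seven} use no result from the
cake-cutting literature. We do not reprove the further results of~\cite{MS}:
the $O(\log(1/\eps))$ bound for four agents, the randomised lower bound, and
hardness for UEOPL and PPAD. We do not settle the six-agent case.

\subsection{Related work}

\paragraph{Algorithms for five agents.}
From Mackenzie and Suzuki~\cite{MS} we take the layout with two private and
three public pieces, the calibration of the private pieces by second marks,
the choice of their owners in Lemma~\ref{lem:match}(a), and the use of Hall's
theorem to merge assignments. They search a two-parameter family by winding
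numbers, with separate exact root-finding routines for the two query models.
Our new step is to calibrate a public piece as well, in two ways.

Filos-Ratsikas et al.~\cite{FHLT} already avoid topology by bisecting on one
cut. For each position they construct four pieces that can be allocated
without envy whichever agent leaves. They must prove that this quadruple
exists, is unique and moves continuously, and they compute it by enumerating
indifference graphs. Here those steps are replaced by three knife moves and
one monotone equation in one variable. Their bound is for evaluation queries
under a Lipschitz assumption.

\paragraph{Preprocessing.}
Adding a multiple of length, and interpolating between quantiles that are
queried on demand, are techniques of~\cite{HR}. Mackenzie and Suzuki use the
merged order of all quantiles as a coordinate, where locating a point takes
logarithmically many queries. Nesting the quantiles removes that cost.

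\paragraph{Crossing curves and additive valuations.}
The route from a hidden path through two curves to additive valuations is
that of~\cite{MS}. The crossing-curves problem is due to Adler, Daskalakis
and Demaine~\cite{ADD}. Alternating detours, and cuts serving as curve
parameters, are due to Hollender, Maystre and Risse~\cite{HMR}. We drop the
layers of their path and use a folklore adversary. Bonuses arranged in a
cycle, and the resulting localisation and near-equal prices, come from
Kawase, Roy and Sanpui~\cite{KRS}. Our polygon arose from reading the
seven-agent gadget of~\cite{MS} geometrically, and keeps its cyclic order.

\section{Model and preliminaries}\label{sec:model}

\subsection{Valuations and allocations}
Agent $i$ gives the interval $[a,b]$ a value $v_i(a,b)\ge0$, with
$v_i(a,a)=0$. We call intervals of length zero \emph{empty}. The valuation is
\emph{additive} if $v_i(a,b)=F_i(b)-F_i(a)$ for a continuous nondecreasing
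\emph{cumulative function} $F_i$ with $F_i(0)=0$ and $F_i(1)=1$. It is
\emph{monotone} if no interval is worth more than an interval containing it.
It is \emph{$\Lambda$-Lipschitz} if moving one endpoint by $s$ changes the
value by at most $\Lambda s$.

A \emph{connected allocation} divides the whole cake into $n$ intervals and
gives one to each agent. It is \emph{$\eps$-envy-free} if no agent values
another interval more than $\eps$ above her own.

\subsection{Robertson--Webb queries}
An \emph{evaluation query} returns $v_i(a,b)$. A \emph{cut query}
$\operatorname{Cut}_i(a,t)$ returns some $b\ge a$ with $v_i(a,b)=t$, or
reports that there is none. Arguments, answers and output cuts are arbitrary
real numbers. Our protocols store all answers, so we may regard each cut
query as having one fixed answer. Throughout, $0<\eps\le1$, and logarithms in
bounds are taken to be at least one.

\section{Five agents}\label{sec:five}

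\begin{theorem}\label{thm:additive}
A connected $\eps$-envy-free allocation for five additive valuations can be
found deterministically with $O(\log^2(1/\eps))$ RW queries.
\end{theorem}

\begin{theorem}\label{thm:monotone}
Let $\Lambda\ge1$ be given. A connected $\eps$-envy-free allocation for five
monotone $\Lambda$-Lipschitz valuations can be found deterministically with
$O(\log^3(\Lambda/\eps))$ evaluation queries, all at dyadic points.
\end{theorem}

Let $B\ge2$. Call a valuation \emph{$B$-regular} if moving either endpoint of
an interval outwards by $s$ raises its value by between $s/B$ and $Bs$. Until
Section~\ref{sec:regular} all five valuations are $B$-regular, but not
necessarily additive. We write $s\lesssim t$ if $s\le B^Ct$ for an absolute
constant $C$, and call a function \emph{tame} if it has a Lipschitz constant
$\lesssim1$. Boundedly many compositions, sums, minima and maxima preserve
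tameness.

\subsection{A matching principle}

Cuts $0\le x\le c\le b\le d\le1$ define a partition
\[
 L=[0,x],\quad P=[x,c],\quad U=[c,b],\quad M=[b,d],\quad R=[d,1].
\]
The pieces $P,U$ are \emph{private} and $L,M,R$ are \emph{public}. An agent's
\emph{surplus} for a piece $A$ is her value for $A$ minus her largest value
for a public piece other than $A$. Let $\mu_A$ be the second largest of the
five surpluses for $A$. We call $A$ \emph{calibrated} if $\mu_A=0$. Then at
least two agents have nonnegative surplus for $A$, and at most one has
positive surplus.

An \emph{assignment} sends one agent to $P$, one to $U$, and the other three
to public pieces, not necessarily distinct. Its \emph{envy} is the largest
amount by which an agent prefers some piece to her own. Let $E$ be the least
envy of a bijective assignment. For a public piece $A$, let $E_A$ be the
least envy of an assignment that sends at least two agents to $A$. These are
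tame functions of the cuts.

\begin{lemma}\label{lem:match}
The following hold in every partition, and also with $L$ and $M$ exchanged.
\begin{enumerate}
\item If $L,P,U$ are calibrated, then one of $E,E_M,E_R$ is zero.
\item If $E_M,E_R\le t$ and some assignment of envy at most $t$ sends an
agent to $L$, then $E\le t$.
\item If $E_M,E_R\le t$ and $L$ is calibrated, then $E\le t$ or
$|\mu_M|\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let every agent who has positive surplus for some private piece take a
favourite piece. That piece is private and she has positive surplus for it,
so no piece is taken twice. Give each private piece that is still free to an
agent who has nonnegative surplus for it and does not hold the other private
piece. She has no positive surplus for $P$ or $U$, so she too receives a
favourite. Each of the other three agents has a favourite that is public, and
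at most one of them has positive surplus for $L$. So some assignment of envy
zero sends at most one agent to $L$. It is either a bijection or sends two
agents to $M$ or to $R$.

(b) Join each agent to the pieces she values within $t$ of her favourite. Let
$S$ be a set of pieces, $r$ of them public. One of the three given
assignments sends at least $r$ agents to those $r$ pieces. This is clear for
$r\in\{0,1,3\}$, and for $r=2$ the set $S$ contains $M$ or $R$. That
assignment sends at least $|S|$ agents to $S$. Hall's theorem gives a perfect
matching.

(c) Take assignments attaining $E_M$ and $E_R$, and two agents $i,j$ with
nonnegative surplus for $L$. If the second assignment gives $i$ or $j$ a
public piece, sending her to $L$ instead does not raise the envy, and (b)
applies. Otherwise $i$, $j$ and two agents whom it sends to $R$ are four
distinct agents with surplus at most $t$ for $M$. Thus $\mu_M\le t$. The
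first assignment shows that $\mu_M\ge-t$.
\end{proof}

\subsection{Two one-parameter families of partitions}

Fix the last cut $d$. Given a starting point $a\le d$ and thresholds
$f=(f_1,\ldots,f_5)\ge0$, put
\[
 m(y)=\text{the second largest of the five numbers }v_i(a,y)-f_i,
 \qquad a\le y\le d.
\]
Then $m(a)\le0$, and $m$ grows at rate at least $1/B$. Let $\knife(a,f)$ be
the zero of $m$, or $d$ if there is none. In either case
\begin{equation}\label{eq:knife}
 |y-\knife(a,f)|\le B\,|m(y)|\qquad(a\le y\le d).
\end{equation}
Increasing $a$ or some $f_i$ lowers $m$ at a rate between $0$ and $B$. Hence
the knife is nondecreasing in $a$ and $f$, and tame in $(a,f,d)$.

For a trial cut $b\in[0,d]$, run three knives in turn:
\begin{align*}
 g_i&=\max\{v_i(b,d),v_i(d,1)\},& x(b)&=\knife(0,g),\\
 f_i&=\max\{g_i,v_i(0,x(b))\},& c(b)&=\knife(x(b),f),\qquad
 \phi(b)=\knife(c(b),f).
\end{align*}
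Each of these quantities is nonincreasing in $b$ and tame in $(b,d)$. So
$\phi\colon[0,d]\to[0,d]$ has a unique fixed point $b^*$, and
\begin{equation}\label{eq:fixed}
 |b-b^*|\le|b-\phi(b)|\qquad(0\le b\le d).
\end{equation}
Let $X(d)$ be the partition with cuts $x(b^*)\le c(b^*)\le b^*\le d$. Define
$Y(d)$ by the mirror-image construction on $[0,d]$: the trial cut is $x$, and
the knives move leftwards from $d$ to cut off $M$, $U$ and $P$.

\begin{lemma}\label{lem:family}
The following hold for $X$, and for $Y$ with $L$ and $M$ exchanged.
\begin{enumerate}
\item The cuts of $X(d)$ are tame functions of $d$.
\item If $M$ is nonempty in $X(d)$, then $L,P,U$ are calibrated. This is the
case for $d=1$.
\item If a partition has last cut $d$ and $|\mu_L|,|\mu_P|,|\mu_U|\le t$,
then its cuts are at distance $\lesssim t$ from those of $X(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $d<d'$, use the fixed point for $d$ as a trial cut for $d'$. The
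right side of~\eqref{eq:fixed} is then $\lesssim d'-d$.

(b) If $b^*<d$, every knife stops before $d$, hence at a zero of its function
$m$. If $b=d=1$, all thresholds vanish and $\phi(1)=0$, so $b^*\ne1$.

(c) Let the cuts be $x',c',b',d$. By~\eqref{eq:knife}, $|x'-x(b')|\le Bt$.
Likewise, if $f'$ lists the agents' largest public values in this partition,
then $|c'-\knife(x',f')|\le Bt$ and $|b'-\knife(c',f')|\le Bt$. Tameness
gives $|c'-c(b')|\lesssim t$ and then $|b'-\phi(b')|\lesssim t$. So
$|b'-b^*|\lesssim t$ by~\eqref{eq:fixed}, and the claim for $x'$ and $c'$
follows.
\end{proof}

The search will be guided by the single tame function
\[
 h(d)=\max\{E_M(X(d)),\ E_L(Y(d))\}.
\]

\begin{lemma}\label{lem:key}
We have $h(0)\ge1/(4B)$ and $h(1)=0$. If $0<h(d)<1/(4B)$, then $X(d)$ or
$Y(d)$ satisfies $E\lesssim h(d)$.
\end{lemma}

\begin{proof}
An assignment that uses an empty piece has envy at least $1/(4B)$, since some
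other piece has length at least $1/4$. This bounds $h(0)$. At $d=1$ the piece
$R$ is empty, so $E,E_R>0$ in both partitions.
Lemmas~\ref{lem:family}(b) and~\ref{lem:match}(a) then give $h(1)=0$.

Now let $0<t=h(d)<1/(4B)$. By symmetry assume $E_M=t$ in $X(d)$, and work in
that partition. The piece $M$ is nonempty, so $L,P,U$ are calibrated. Suppose
$E>t$, as otherwise we are done. Lemma~\ref{lem:match}(a) gives $E_R=0$, and
then Lemma~\ref{lem:match}(c) gives $|\mu_M|\le t$. By
Lemma~\ref{lem:family}(c) for $Y$, the partition $X(d)$ is at distance
$\lesssim t$ from $Y(d)$. Since $E_L\le t$ in $Y(d)$, we have
$E_L\lesssim t$ in $X(d)$. Lemma~\ref{lem:match}(b) now gives $E\lesssim t$.
\end{proof}

\subsection{The search and its cost}

\begin{proposition}\label{prop:search}
For five $B$-regular valuations, $O(\log^3(B/\eps))$ evaluation queries at
dyadic points suffice to find a connected $\eps$-envy-free allocation. If the
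valuations are additive, so do $O(\log^2(B/\eps))$ evaluations of their
cumulative functions and the inverses of those functions.
\end{proposition}

\begin{proof}
Suppose a tame function $\psi$ is nonpositive at one end of a subinterval of
$[0,1]$ and nonnegative at the other, and can be computed with error at most
$\xi$. Bisecting by the computed sign keeps $\psi\le\xi$ at one end and
$\psi\ge-\xi$ at the other. So $O(\log(B/\xi))$ steps find a point with
$|\psi|\le2\xi$.

Put $t=\eps/B^{C}$ and $\xi=t/B^{C}$ for a large absolute constant $C$. We
use three levels of bisection, each with $O(\log(B/\eps))$ steps.
\begin{enumerate}[label=(\arabic*)]
\item To compute a knife, return $d$ if $m(d)<0$, and otherwise bisect on
$m$. By~\eqref{eq:knife} the error is $\lesssim\xi$.
\item Three knives give $\phi(b)$ with error $\lesssim\xi$. Bisect on
$b-\phi(b)$. By~\eqref{eq:fixed} this gives the cuts of $X(d)$ with error
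$\lesssim\xi$; sorting them does not increase the error. Do the same for
$Y(d)$. We obtain $h(d)$ with error $\lesssim\xi$, which is at most $t/3$.
\item Bisect on $t-h(d)$. This gives a $d$ with $t/3\le h(d)\le5t/3$.
\end{enumerate}
By Lemma~\ref{lem:key}, one of the two partitions computed for this $d$ has
$E\lesssim t$, and hence $E\le\eps$. Evaluate their pieces and output the
best bijection. All queried points are dyadic.

For additive valuations level (1) needs no bisection. The knife is the second
smallest of the points $F_i^{-1}(\min\{F_i(a)+f_i,F_i(d)\})$, and similarly
for a knife moving leftwards.
\end{proof}

\subsection{Making the valuations regular}\label{sec:regular}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
The valuations $v_i(a,b)+\frac{\eps}{2}(b-a)$ are $B$-regular for
$B=2(\Lambda+1)/\eps$, and the added term changes envy by at most $\eps/2$.
Apply Proposition~\ref{prop:search} with tolerance $\eps/2$.
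\end{proof}

The queried points have $O(\log(\Lambda/\eps))$ bits. So this algorithm runs
in polynomial time when the valuations can be evaluated in polynomial time.

An additive valuation need not be Lipschitz, so there we change coordinates.

\begin{lemma}\label{lem:grid}
Let $F_1,\ldots,F_5$ be cumulative functions, let $K\ge2$ be an integer, and
put $B=(2K)^5$. There are cumulative functions $G_i$ of $B$-regular
valuations, and a nondecreasing map $p\colon[0,1]\to[0,1]$ fixing $0$ and
$1$, such that $|G_i(s)-F_i(p(s))|\le2/K$ for all $i$ and $s$. Each of $G_i$,
$G_i^{-1}$ and $p$ can be evaluated with $O(1)$ RW queries.
\end{lemma}

\begin{proof}
Imagine that agent $1$ cuts the cake into $2K$ cells of equal value to her,
agent $2$ cuts each of those into $2K$ cells of equal value to her, and so on
up to agent $5$. An agent who values a cell at zero puts all her cuts at its
left end. This defines points $0=p_0\le\cdots\le p_B=1$, and every agent
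values every cell $[p_t,p_{t+1}]$ at most $1/(2K)$. Put
$p(s)=p_{\lfloor Bs\rfloor}$.

The grid has only five levels, so we need not build it. Given $t$, we find
$p_t$ with $O(1)$ queries by following the digits of $t$ in base $2K$. Given
$y\in[0,1)$, we find the index $t$ with $p_t\le y<p_{t+1}$ with $O(1)$
queries too. Indeed, when agent $i$ subdivides the current cell $[a,b]$, the
values $v_i(a,y)$ and $v_i(a,b)$ tell us on which side of $y$ each of her
cuts lies, with at most one exception, which we query.

For $0<k<K$ let $t_{i,k}$ be this index for the point
$y=\operatorname{Cut}_i(0,k/K)$, and put $t_{i,0}=0$ and $t_{i,K}=B$. Then
\[
 (k-\tfrac12)/K\le F_i(p_{t_{i,k}})\le k/K ,
\]
so the integers $t_{i,k}$ increase strictly with $k$. Let $G_i$ interpolate
the points $(t_{i,k}/B,\,k/K)$ linearly. Its slopes lie in $[1/K,B/K]$, which
gives regularity. If $t_{i,k}\le Bs\le t_{i,k+1}$, then $G_i(s)$ and
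$F_i(p(s))$ both lie between $(k-\frac12)/K$ and $(k+1)/K$. This proves the
error bound. It also shows that $F_i(p(s))$ leaves at most two candidates for
$k$, so $G_i(s)$ is determined by $O(1)$ interpolation points. A value of
$G_i^{-1}$ is determined by two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Take $K=\lceil16/\eps\rceil$ and apply Proposition~\ref{prop:search} to the
$G_i$ with tolerance $\eps/2$. This costs $O(\log^2(1/\eps))$ RW queries.
Replace each resulting cut $s$ by $p(s)$ and keep the owners. An envy
comparison involves four cumulative values, so it changes by at most
$8/K\le\eps/2$.
\end{proof}

\section{A query lower bound for seven or more agents}\label{sec:seven}

\begin{theorem}\label{thm:lower}
For each fixed $n\ge7$ there is a constant $C_n$ for which the following
holds. Consider the profiles of $n$ additive valuations with
piecewise-constant densities in $[1/C_n,C_n]$. A deterministic RW protocol
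that finds a connected $\eps$-envy-free allocation for all of them makes
$\Omega_n(\eps^{-1/2})$ queries on one of them, as $\eps\to0$.
\end{theorem}

In this section the constants hidden by $O(\cdot)$ depend only on $n$.

\subsection{From a hidden path to two curves}

The \emph{sites} are the $N\ge2$ odd numbers $1,3,\ldots,2N-1$. A
\emph{hidden path} is a sequence of sites $1=u_1<\cdots<u_m$, of any length.
Put $u_0=-1$. A \emph{probe} at $u_i$ returns $i$, $u_{i-1}$, and either
$u_{i+1}$ or the fact that $i=m$. A probe at any other site reports that it
is off the path. We call an object \emph{fixed} if it does not depend on the
hidden path.

\begin{lemma}\label{lem:path}
Finding $u_m$ deterministically takes at least $N-1$ probes in the worst
case.
\end{lemma}

\begin{proof}
An adversary keeps a path $u_1,\ldots,u_k$ whose last site is the smallest
site not yet probed. When $u_k$ is probed, it appends the smallest remaining
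unprobed site. Every other newly probed site is declared off the path. After
at most $N-2$ probes some site $v>u_k$ is still unprobed. Both
$u_1,\ldots,u_k$ and $u_1,\ldots,u_k,v$ agree with all the answers.
\end{proof}

\begin{lemma}\label{lem:curves}
Put $H=2N$. Each hidden path determines a red polygonal curve from
$(-2H,-2H)$ to $(H,H)$ and a blue one from $(-2H,2H)$ to $(H,-H)$, with the
following properties.
\begin{enumerate}
\item Each curve consists of a fixed initial block and then one block for
each site. Every block has fixed endpoints and length $O(N)$. The block of a
site is determined by probing that site.
\item Prolong each curve at both ends by a ray pointing directly away from
the origin. If a red point and a blue point of the prolonged curves are at
$\ell_\infty$-distance less than $1$, then $u_m$ is the odd integer nearest
to the abscissa of the red point.
\end{enumerate}
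\end{lemma}

\begin{proof}
See Figure~\ref{fig:lower}. Each colour has a \emph{baseline} at height $y$,
where $y=H$ for red and $y=-H$ for blue. The initial block is
\[
 (-2H,-2y)\to(u,-2y)\to(u,y)\to(0,y),
\]
with $u=u_0$ for red and $u=u_1$ for blue. The block of a site $v$ normally
runs straight from $(v-1,y)$ to $(v+1,y)$. The exception is $v=u_i$ with
$i<m$, where $i$ is odd for red and even for blue. There the block is
\[
 (v-1,y)\to(u_{i-1},y)\to(u_{i-1},-2y)\to(u_{i+1},-2y)
 \to(u_{i+1},y)\to(v+1,y).
\]
This leaves an open \emph{gap} from $v-1$ to $v+1$ in the baseline, which no
block of that colour enters. Part (a) is immediate.

For (b), note that to the left of abscissa $-1$ the two colours lie on
opposite sides of the strip between the baselines. The same holds to the
right of $H-1$. So neither point is on a ray. Parallel segments of different
colours are at distance at least $2$, so one point is on a vertical segment
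and the other on a horizontal one. The verticals have abscissae $u_i$, with
$i$ even for red and odd for blue. Among the horizontals of the other colour,
a vertical can come close only to the baseline. For $0<i<m$ it passes through
the middle of a gap, and for $i=0$ it passes at distance $1$ from the start
of the blue baseline. Hence $i=m$, and both abscissae differ from $u_m$ by
less than $1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=3.6mm,y=6mm,font=\small]
\draw[red,thick] (-3,-2)--(11,-2) (-1,-2)--(-1,1)--(0,1) (5,-2)--(5,1)
  (11,-2)--(11,1) (2,1)--(6,1) (8,1)--(14,1);
\draw[blue,thick] (-3,2)--(7,2) (1,2)--(1,-1) (7,2)--(7,-1)
  (0,-1)--(4,-1) (6,-1)--(14,-1);
\fill (11,-1) circle[radius=2pt];
\foreach \x/\k in {-1/0,1/1,5/2,7/3,11/4}
  \node[below] at (\x,-2.1) {$u_{\k}$};
\end{tikzpicture}\hspace{10mm}
\begin{tikzpicture}[x=6.5mm,y=8mm,font=\small,>=stealth]
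\draw[dashed,gray] (-5,0)--(0,1) (-1.667,0)--(2,3);
\draw[->,thick] (-2,3)--node[above left]{$1$}(-5,0);
\draw[->,thick] (-5,0)--node[below]{$3$}(-1.667,0);
\draw[->,thick] (-1.667,0)--node[below]{$4$}(1.667,0);
\draw[->,thick] (1.667,0)--node[below]{$5$}(5,0);
\draw[->,thick] (5,0)--node[above right]{$7$}(2,3);
\draw[->,thick] (2,3)--node[below right]{$2$}(0,1);
\draw[->,thick] (0,1)--node[below left]{$6$}(-2,3);
\end{tikzpicture}
\caption{Left: the curves for a hidden path with $m=4$, not to scale. They
meet only at abscissa $u_4$. Right: the polygon for $n=7$, with the two
crossing segments used at the second cut.}
\label{fig:lower}
\end{figure}

\subsection{Encoding the curves in a polygon of agents}

Identify the agents with the $n$ vertices of the closed polygon
\[
 (-2,3)\xrightarrow{1}(-5,0)\xrightarrow{3}\cdots\xrightarrow{n-2}(5,0)
 \xrightarrow{n}(2,3)\xrightarrow{2}(0,1)\xrightarrow{n-1}(-2,3),
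\]
whose base is divided into $n-4$ equal edges. Edge $j$ stands for the $j$th
piece from the left. Write $j^-$ for its tail, $j^+$ for its head, and
$e_j=j^+-j^-$. Then
\[
 \sum_je_j=0,\qquad e_2=\tfrac23e_1,\qquad e_3=\cdots=e_{n-2},\qquad
 e_{n-1}=\tfrac23e_n .
\]
For an agent $a\in\R^2$ put $\hat a=(a,1)\in\R^3$. All other plane vectors,
such as $e_j$, are viewed in $\R^3$ with third coordinate zero. Choose a
sufficiently small constant $\kappa=\kappa(n)>0$, on which hidden constants
will not depend, and put
\[
 \Delta=\kappa^2,\qquad\delta=\kappa^3,\qquad
 \sigma=\kappa^4/N^2,\qquad\eta=\kappa^5/N^2 .
\]

\paragraph{The valuations.}
We use the cake $[0,n]$ and normalise at the end. Every agent starts with
density one. For each of her two edges $j$, she receives a \emph{bonus} of
mass $\kappa$, spread evenly over the middle third of $[j-1,j]$. Finally, for
each $k=1,\ldots,n-1$, we add $f_{a,k}(c)-c$ to agent $a$'s cumulative value
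at $k+c$. Here $f_{a,k}$ is increasing and piecewise linear, and
$f_{a,k}(c)=c$ for $|c|\ge2\Delta$. It is the identity unless specified
below. Every agent has total mass $n+2\kappa$.

The contribution of the $k$th cut to our weighted sum of comparisons will be
\[
 \Gamma_k(c)=\sum_as_{a,k}\,f_{a,k}(c)\,\hat a,\qquad
 s_{a,k}=\mathbf1_{a=k^+}-\mathbf1_{a=k^-}
        -\mathbf1_{a=(k+1)^+}+\mathbf1_{a=(k+1)^-}.
\]
Note that $\sum_as_{a,k}\hat a=e_k-e_{k+1}$. Thus $\Gamma_k=0$ for
$3\le k\le n-3$, where we change nothing. For the other four cuts, let
$\theta_w(c)$ be $0$ for $|c|\le w$, be $c$ for $|c|\ge2w$, and be linear on
the two intervals in between.

\paragraph{The outer cuts.}
Put $\psi(c)=(2c+\theta_\Delta(c))/3$. Take $f_{a,1}=\psi$ for both ends $a$
of edge $1$, and $f_{a,n-1}=\psi$ for both ends of edge $n$. Edges $1$ and
$2$ share no vertex, and neither do edges $n-1$ and $n$. Hence
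\begin{equation}\label{eq:outer}
 \Gamma_1(c)=\psi(c)e_1-ce_2=\tfrac13\theta_\Delta(c)e_1,\qquad
 \Gamma_{n-1}(c)=-\tfrac13\theta_\Delta(c)e_n .
\end{equation}

\paragraph{The cuts that carry the curves.}
Let $k\in\{2,n-2\}$. The segment joining the two agents with $s_{a,k}=1$
crosses the segment joining the two with $s_{a,k}=-1$, at a point interior to
both. For $k=2$ these segments run from $(-5,0)$ to $(0,1)$ and from
$(x_0,0)$ to $(2,3)$, where $x_0=-5+10/(n-4)$. They cross because
$-5<x_0<-1$, which is where we need $n\ge7$. The case $k=n-2$ is the mirror
image.

Writing the crossing point as a convex combination in both ways gives weights
$w_a\in(0,1)$ for these four agents with $\sum_as_{a,k}w_a\hat a=0$. The four
vectors $\hat a$ span $\R^3$, so there are linear forms $\lambda_a$ on $\R^2$
with $\sum_as_{a,k}\lambda_a(z)\hat a=z$ for all $z\in\R^2$. For these four
agents, and a plane curve $z_k$ to be chosen, take
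\[
 f_{a,k}(c)=w_ac+(1-w_a)\theta_\delta(c)+\lambda_a(z_k(c)).
\]
Then $\Gamma_k(c)=\theta_\delta(c)(e_k-e_{k+1})+z_k(c)$.

The invertible matrix $T=-\operatorname{diag}(2+10/(n-4),\,2)$ satisfies
\[
 T(1,1)=e_2-e_3,\qquad -T(1,-1)=e_{n-2}-e_{n-1}.
\]
As $c$ runs through $[-\delta,\delta]$, let $z_2$ trace the image of the red
curve under $\sigma T$, and let $z_{n-2}$ trace the image of the blue curve
under $-\sigma T$. Give every block the same time, and traverse it at
constant speed. Continue each $z_k$ linearly to zero at $\pm2\delta$, and by
zero beyond.

The speed of $z_k$ is $O(\sigma N^2/\delta)=O(\kappa)$, so the slopes of
$f_{a,k}$ lie between $w_a/2$ and $3$. All densities are therefore piecewise
constant, and lie between positive constants that depend only on $n$.
Moreover, for every real $c$,
\begin{equation}\label{eq:curves}
 \Gamma_2(c)=\sigma T\gamma_{\mathrm r}(c),\qquad
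 \Gamma_{n-2}(c)=-\sigma T\gamma_{\mathrm b}(c),
\end{equation}
where $\gamma_{\mathrm r}(c)$ and $\gamma_{\mathrm b}(c)$ lie on the
prolonged red and blue curves. Indeed, as $|c|$ grows beyond $\delta$, these
points move along the diagonals from the ends of the curves to abscissa
$\pm2\delta/\sigma$ and onwards, and $2\delta/\sigma\ge2H$.

\begin{lemma}\label{lem:decode}
If a connected allocation with cuts $k+c_k$, for $k=1,\ldots,n-1$, is
$\eta$-envy-free for these valuations, then
$\|\gamma_{\mathrm r}(c_2)-\gamma_{\mathrm b}(c_{n-2})\|_\infty<1$.
\end{lemma}

\begin{proof}
We locate the cuts, identify the owners, sum the comparisons, and then show
that the outer cuts drop out of the sum.

Every agent values every interval at its length plus $O(\kappa)$. The owner
of a shortest piece has envy at most $\eta$, so all pieces have length
$1+O(\kappa)$, and $|c_k|<1/3$ for all $k$. With $c_0=c_n=0$, agent $a$
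therefore values the $j$th piece $A_j$ at
\begin{equation}\label{eq:value}
 v_a(A_j)=1+\kappa\mathbf1_{a\in\{j^-,j^+\}}
          +f_{a,j}(c_j)-f_{a,j-1}(c_{j-1}).
\end{equation}

Apart from the bonus, this is the length of $A_j$ plus $O(\Delta)$. Giving
each $A_j$ to $j^+$ would thus yield total value $n+n\kappa+O(\Delta)$. The
actual allocation yields at least this total minus $n\eta$. Since
$\Delta,\eta\le\kappa^2$, it cannot miss a bonus, so every agent receives one
of her two edges. In a cycle, this means that all agents receive their
incoming edges or all receive their outgoing edges. Let $D_a$ be agent $a$'s
value for her incoming edge minus her value for her outgoing edge. Then
either all $D_a\ge-\eta$ or all $D_a\le\eta$.

Substitute~\eqref{eq:value} into $\sum_aD_a\hat a$. The constant terms add up
to $(1+\kappa)\sum_je_j=0$, and grouping the others by cut gives
\begin{equation}\label{eq:sum}
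 \sum_aD_a\hat a=\Gamma_1(c_1)+\Gamma_2(c_2)
   +\Gamma_{n-2}(c_{n-2})+\Gamma_{n-1}(c_{n-1}).
\end{equation}
The third coordinate reads $\sum_aD_a=0$. Hence $|D_a|\le n\eta$ for all $a$.

Put $q_1=\psi(c_1)$, $q_n=-\psi(c_{n-1})$, and $q_j=c_j-c_{j-1}$ for $1<j<n$.
By~\eqref{eq:value}, both ends of edge $j$ value $A_j$ at
$1+\kappa+q_j+O(\delta)$. Going round the polygon, we see that all the $q_j$
agree up to $O(\delta)$. Each $q_j$ has the sign of $c_j-c_{j-1}$, and these
differences sum to zero. So all the $q_j$ are $O(\delta)$. As
$|\psi(c)|\ge\frac23|c|$, it follows that $|c_1|,|c_{n-1}|\le\Delta$.

By~\eqref{eq:outer}, the first and last terms on the right of~\eqref{eq:sum}
now vanish. By~\eqref{eq:curves}, what remains is
$\sigma T(\gamma_{\mathrm r}(c_2)-\gamma_{\mathrm b}(c_{n-2}))=O(\eta)$. The
two points are thus at distance $O(\eta/\sigma)=O(\kappa)<1$.
\end{proof}

\subsection{Exact queries and the final count}

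\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Rescale the cake to $[0,1]$ and divide all values by $n+2\kappa$. Let $N$ be
the largest integer with $(n+2\kappa)\eps\le\kappa^5/N^2$. Then
$N=\Theta_n(\eps^{-1/2})$, and Lemma~\ref{lem:decode} applies to every
$\eps$-envy-free allocation.

Each site's red block and blue block occupy two fixed intervals of the cake.
By Lemma~\ref{lem:curves}(a), every cumulative function is fixed outside
these $2N$ intervals and at their endpoints, and on each interval it is
determined by one probe. So two probes answer an evaluation query. For a cut
query, one probe gives the cumulative value at the starting point, and hence
the target level. The cumulative function is strictly increasing, so its
fixed endpoint values show which of the intervals, if any, contains the
answer. A second probe then gives the answer exactly.

When the protocol stops, one more probe gives $\gamma_{\mathrm r}(c_2)$. By
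Lemmas~\ref{lem:decode} and~\ref{lem:curves}(b), this point determines $u_m$.
A protocol that makes at most $Q$ queries on these profiles therefore finds
$u_m$ with at most $2Q+1$ probes. Lemma~\ref{lem:path} gives
$Q\ge(N-2)/2=\Omega_n(\eps^{-1/2})$.
\end{proof}

\end{document}
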